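# Global regularity for anisotropic parabolic equations with variable exponents, without a gap condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for $u_t-\sum_iD_i(|D_iu|^{p_i(x,t)-2}D_iu)=f$ with Lipschitz exponents. Arora and Shmarev proved global second-order regularity in a box when $p_i>2N/(N+2)$ and $\max_ip_i/\min_ip_i<1+1/N$. We prove it for arbitrary exponents $p_i>1$, for the same data. We raise the gain of gradient integrability from less than $4/(N+2)$ to the optimal value $4/N$. The result holds in convex polytopes, in a class of smooth domains that includes balls, and, for bounded data, in every bounded convex domain. We also prove that $W^{1,q}$ regularity is preserved for all $2\le q<\infty$, and that Lipschitz regularity is preserved in every bounded convex domain.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded Lipschitz domain, and let $Q=\Omega\times(0,T)$. Write $u_i=D_iu=\partial u/\partial x_i$. We consider

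$$
u_t-\sum_{i=1}^ND_i\big(|u_i|^{p_i(x,t)-2}u_i\big)=f\ \text{ in }Q,\qquad u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0. \tag{1.1}
$$

A *solution* is a function $u\in W^{1,2}(0,T;L^2(\Omega))\cap L^1(0,T;W^{1,1}_0(\Omega))$ with $|u_i|^{p_i}\in L^1(Q)$ and $u(\cdot,0)=u_0$ that satisfies the equation in distributions. By Lemma 4 below, this is equivalent to the definition in [1].

### 1.1. Known results

To my knowledge, the best global result for exponents depending on $x$ is that of Arora and Shmarev [1]. They assume that $\Omega$ is a box with faces parallel to the coordinate planes, or that $\Omega$ is smooth and all $p_i=2$ on the lateral boundary. The exponents are Lipschitz and satisfy

$$
\frac{2N}{N+2}<p_i<p_h^*,\qquad \mu:=\sup_Q\frac{\max_ip_i}{\min_ip_i}<1+\frac1N, \tag{1.2}
$$

where $p_h^*$ is the Sobolev conjugate of the harmonic mean of the $p_i$. The bound on $\mu$ is relaxed to $1+2/N$ when no direction changes between slow and fast diffusion. The data satisfy $u_0\in W^{1,2}_0(\Omega)$, $|D_iu_0|^{p_i(\cdot,0)}\in L^1(\Omega)$ and $f\in L^2(0,T;W_0^{1,2}(\Omega))$. They obtain a unique solution, with $\nabla(|u_i|^{(p_i-2)/2}u_i)\in L^2(Q)$ and

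$$
|u_i|^{p_i+r}\in L^1(Q)\qquad\text{for }0<r<\frac{4-2N(\mu-1)}{N+2}. \tag{1.3}
$$

Globally Lipschitz solutions were constructed by Tersenov and Tersenov for constant exponents [13] and for exponents $p_i(t)$ [14], in boxes and in certain smooth convex domains.

Interior gradient bounds are known for (1.1) with $f=0$ and constant $p_i=p\ge2$ [5]. They are also known, without a gap condition, for bounded solutions of anisotropic elliptic equations [3, 4, 12]. Recent interior second-order results for nonautonomous elliptic problems are in [8].

For the isotropic $p(x,t)$-Laplacian, Arora and Shmarev [2] prove that $\nabla u\in L^q$ is preserved and that $|\nabla u|^{p+q-2+r}\in L^1(Q)$ for $r<4/(N+2)$. They allow rougher sources, but their result does not apply to (1.1).

### 1.2. New results

Our standing assumption on the exponents is only

$$
p_i\in C^{0,1}(\overline Q),\qquad p_i>1\ \text{ on }\overline Q. \tag{P}
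$$

Fix $1<\alpha\le2\le\beta$ with $\alpha\le p_i\le\beta$, and a common Lipschitz constant $L$. The assumption on the data is

$$
u_0\in W_0^{1,q}(\Omega),\qquad\sum_i\int_\Omega|D_iu_0|^{p_i(x,0)}dx<\infty,\qquad f\in L^2(Q)\cap L^1(0,T;W_0^{1,q}(\Omega)). \tag{D}
$$

On a $C^2$ boundary with outer unit normal $\nu$, put

$$
\bar D_i=D_i-\nu_i\partial_\nu,\qquad\kappa_i=\bar D_i\nu_i,\qquad H=\sum_i\kappa_i .
$$

Thus $\kappa_i$ is the second fundamental form evaluated on the tangent vector $\mathbf e_i-\nu_i\nu$. It is nonnegative for convex domains.

**Theorem 1.** *Let $2\le q<\infty$. Assume (P), (D), and one of the following:*

- **(a)** *$\Omega$ is a convex polytope.*
- **(b)** *$\partial\Omega\in C^2$, and for each $i$ we have $\kappa_i>0$ wherever $\nu_i=0$.*
- **(c)** *$\partial\Omega\in C^2$, and all $p_i=2$ on $\partial\Omega\times[0,T]$.*
- **(d)** *$\Omega$ is convex, and the $p_i$ do not depend on $x$.*
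- **(e)** *$\Omega$ is convex, $u_0\in L^\infty(\Omega)$, and $f\in L^1(0,T;L^\infty(\Omega))$. The last two conditions are automatic if $q>N$.*

*Then (1.1) has a unique solution, and the following hold for every $i$.*

1. *$u\in L^\infty(0,T;W_0^{1,q}(\Omega))$, $u_t\in L^2(Q)$, and $|u_i|^{p_i}\in L^\infty(0,T;L^1(\Omega))$.*
2. *$|u_i|^{(p_i+r-4)/2}u_i\in L^2(0,T;W^{1,2}(\Omega))$ for all $r\in[2,q]$.*
3. *$|u_i|^{p_i+q-2+2q/N}\in L^1(Q)$.*
4. *In case (e), also $|\nabla u|^q|u_i|^{p_i}\in L^1(Q)$.*
5. *If $f_t\in L^1(0,T;L^2(\Omega))$, then $\sqrt t\,\partial_t(|u_i|^{(p_i-2)/2}u_i)\in L^2(Q)$.*

*The corresponding norms are bounded in terms of $\Omega,T,q,\alpha,\beta,L$ and the assumed bounds on the data.*

**Theorem 2.** *Let $\Omega$ be any bounded convex domain and assume (P). Suppose that $u_0$ and $f(\cdot,t)$, for a.e. $t$, are Lipschitz and vanish on $\partial\Omega$. Suppose also that $f\in L^2(Q)$ and $\int_0^T\|\nabla f\|_\infty\,dt<\infty$. Then the solution satisfies $\nabla u\in L^\infty(Q)$.*

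For $q=2$, cases (a) and (c) cover all the domains and data of [1]. Both conditions in (1.2) are removed, and (1.3) improves to

$$
|u_i|^{p_i+4/N}\in L^1(Q).
$$

Case (b) includes balls, ellipsoids and some nonconvex domains, with no condition on the boundary values of the exponents. Theorem 2 extends the spatial Lipschitz regularity of [13, 14], for equation (1.1), to exponents $p_i(x,t)$ and to all bounded convex domains. I do not know whether boundedness of the data can be dropped in case (e).

**Proposition 3.** *Let $\Omega$ be a box, $p_i\equiv2$, and $f=0$.*

1. *For $2\le q<\infty$ and $r>q+2q/N$, there is $u_0\in W^{1,q}_0(\Omega)$ with $\nabla u\notin L^r(Q)$.*
2. *There is $u_0\in W_0^{1,2}(\Omega)$ with $\nabla u_t\notin L^2(Q)$.*

By the first part, the number $2q/N$ in Theorem 1 cannot be increased. The second part concerns a point of formulation. In [1] the second-order conclusion is written as $|u_i|^{(p_i-2)/2}u_i\in W^{1,2}(Q)$, but only spatial derivatives are estimated there. The time derivative need not lie in $L^2(Q)$, and Theorem 1(5) is a substitute.

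### 1.3. Method

Differentiating the equation in $x$ produces the error $|u_i|^{p_i}\log^2|u_i|$. In [1] this error is controlled by an anisotropic embedding, which couples the exponents. We control it by an inequality in the single direction $x_i$ (Lemma 8), so different exponents are never compared. This inequality adapts to unbounded functions an integration by parts that is familiar for bounded ones; see [6, 8].

The boundary terms are handled by an exact identity of Reilly–Grisvard type (Lemma 6; compare [10, §3.1]), which also splits by directions. The auxiliary functions follow Bernstein's classical idea. In case (e) we give the weight a corner at $u=0$ and use a form of Kato's inequality up to the boundary (compare [7]). Theorem 2 uses a classical logarithmic barrier and De Giorgi's iteration.

## 2. Uniqueness and approximation

Extend the $p_i$ to $L$-Lipschitz functions $\mathbb R^{N+1}\to[\alpha,\beta]$. In case (c), take $p_i=2$ for $x\notin\Omega$. In case (d), keep them independent of $x$.

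We use the following fact [9, §4.6]. Let $p$ be Lipschitz with values in $[\alpha,\beta]$, and let $w\in L^{p(\cdot)}(\mathbb R^N)$ have compact support. If $\zeta\in C_0^\infty$ has integral $1$ and $\zeta_\tau=\tau^{-N}\zeta(\cdot/\tau)$, then $\zeta_\tau*w\to w$ in $L^{p(\cdot)}$ as $\tau\to0$.

**Lemma 4.** *Fix $t$, and let $v\in L^2(\Omega)\cap W_0^{1,1}(\Omega)$ satisfy $D_iv\in L^{p_i(\cdot,t)}(\Omega)$ for all $i$. Then $v$ is a limit of functions in $C_0^\infty(\Omega)$ in the norm $\|v\|_2+\sum_i\|D_iv\|_{p_i(\cdot,t)}$. Consequently, (1.1) has at most one solution.*

*Proof.* By truncation we may assume that $v$ is bounded. Extend it by zero and split it by a smooth partition of unity. Since $v$ is bounded, the $i$th derivative of each piece lies in $L^{p_i(\cdot,t)}$. Mollify each piece, using near the boundary a kernel supported in an interior cone of the Lipschitz chart. The resulting functions belong to $C_0^\infty(\Omega)$ and converge by the fact above.

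If $u$ and $\tilde u$ are solutions, we may therefore test both equations with $u-\tilde u$ at a.e. time. Monotonicity gives $\frac d{dt}\|u-\tilde u\|_2^2\le0$. ∎

### 2.1. Approximation of the domain

**Lemma 5.** *There are $C^5$ domains $\Omega_n\supset\overline\Omega$, with $\sup_{\Omega_n}\operatorname{dist}(\cdot,\Omega)\to0$, such that*

$$
\int_{\partial\Omega_n}|w|\le C\int_{\Omega_n}(|\nabla w|+|w|)\qquad\text{for }w\in W^{1,1}(\Omega_n). \tag{2.1}
$$

*They are convex in cases (a), (d), (e), and have uniformly bounded curvatures in cases (b), (c). In cases (a) and (b),*

$$
\kappa_i\ge c|\nu_i|^{4/5}-C|\nu_i|\qquad\text{on }\partial\Omega_n . \tag{2.2}
$$

*The constants $c,C>0$ do not depend on $n$.*

*Proof.* In cases (d) and (e), take $\Omega_n=\{\zeta_{1/n}*\operatorname{dist}(\cdot,\Omega)<2/n\}$, where $\zeta\ge0$ is supported in the unit ball.

In cases (b) and (c), approximate a $C^2$ defining function of $\Omega$ strictly from below, in $C^2$, by smooth functions. In case (b), compactness shows for large $n$ that $\kappa_i\ge c$ wherever $|\nu_i|\le c$. This and the curvature bound give (2.2).

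In case (a), translate so that $\Omega=\bigcap_k\{\xi_k\cdot x<c_k\}$ with $|\xi_k|=1$ and $c_k>0$. Put

$$
y_k=n(\xi_k\cdot x-c_k)_+,\qquad\Omega_n=\Big\{\sum_ky_k^6<1\Big\},\qquad\Xi=\sum_ky_k^5\xi_k .
$$

On $\partial\Omega_n$ we have $x\cdot\Xi\ge\min_kc_k$. Hence $c\le|\Xi|\le C$, $\nu=\Xi/|\Xi|$, and

$$
\kappa_i=\frac{5n}{|\Xi|}\sum_ky_k^4\,(\xi_k\cdot\mathbf e_i-\nu_i\,\xi_k\cdot\nu)^2 .
$$

Let $y=\max\{y_k:\xi_k\cdot\mathbf e_i\ne0\}$, so that $|\nu_i|\le Cy^5$. If $|\nu_i|$ is at most half the least nonzero $|\xi_k\cdot\mathbf e_i|$, then $\kappa_i\ge cy^4\ge c|\nu_i|^{4/5}$. At the remaining points, (2.2) follows from $\kappa_i\ge0$.

In every case there is one smooth vector field $X$ with $X\cdot\nu\ge1$ on $\partial\Omega_n$ for all large $n$. In the convex cases, take a multiple of $x-x_0$ with $x_0\in\Omega$. In the $C^2$ cases, take a smooth approximation of twice the normal of $\partial\Omega$. The divergence theorem applied to $|w|X$ gives (2.1). ∎

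### 2.2. Approximation of the equation

For $0<\varepsilon<1$, $p\in[\alpha,\beta]$ and $s\in\mathbb R$, set

$$
m=\Big(\frac{\varepsilon^2+s^2}{1+\varepsilon^2s^2}\Big)^{1/2},\qquad b=m^{p-2},\qquad A=bs,\qquad a=\partial_sA,\qquad E=bs^2 .
$$

Then $\varepsilon\le m\le1/\varepsilon$, the number $m$ lies between $1$ and $|s|$, and $0\le sm'/m\le1$. With $\lambda=\alpha-1$, it follows that

$$
\lambda b\le a\le\beta b,\quad\partial_pA=A\log m,\quad|\log m|\le\big|\log|s|\big|,\quad E\text{ lies between }|s|^\alpha\text{ and }|s|^\beta. \tag{2.3}
$$

In particular, $E$ increases with $|s|$. For all $\gamma,\delta>0$ we have, uniformly in $\varepsilon$ and $p$,

$$
E\log^2m\le\delta E|s|^\gamma+C_{\gamma,\delta},\qquad|A\log m|\le\delta E+C_\delta . \tag{2.4}
$$

As $\varepsilon\to0$, the functions $A$ and $b^{1/2}s$ converge locally uniformly in $(p,s)$ to $|s|^{p-2}s$ and $|s|^{(p-2)/2}s$.

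Extend the data by zero, set $f$ to zero on short intervals near $t=0$ and $t=T$, and mollify. This gives $u_0^n\in C_0^\infty(\Omega_n)$ and $f^n\in C_0^\infty(\Omega_n\times(0,T))$ that converge to the data in $L^2$. The Lebesgue norms of the data and of their spatial gradients do not increase. Moreover,

$$
\int|D_iu_0^n|^{p_i(x,0)}\to\int|D_iu_0|^{p_i(x,0)} .
$$

Under the hypothesis of Theorem 1(5), we also have $\|f^n_t\|_{L^1L^2}\le\|f_t\|_{L^1L^2}+2\|f\|_{L^\infty L^2}$.

After fixing $u_0^n$, choose mollifications $p_i^n\to p_i$ and numbers $\varepsilon_n\to0$ such that

$$
\int E(p_i^n(x,0),D_iu_0^n)\le1+\int|D_iu_0^n|^{p_i(x,0)} .
$$

In case (c) we also arrange that $p_i^n=2$ near $\partial\Omega_n$. Let $u^n$ solve

$$
u_t=\sum_iD_iA(p_i^n,u_i)+f^n\ \text{ in }\Omega_n\times(0,T),\qquad u|_{\partial\Omega_n}=0,\qquad u(\cdot,0)=u_0^n . \tag{2.5}
$$

For fixed $n$, this equation is smooth and uniformly parabolic. The flux and its $x$-derivatives grow at most linearly in $\nabla u$. All compatibility conditions hold, because the data vanish near $\partial\Omega_n\times\{0\}$. The classical existence theorem and Schauder theory [11, Theorems V.6.1 and IV.5.2] therefore give a solution in $C^{4+\gamma,2+\gamma/2}(\overline\Omega_n\times[0,T])$ for some $\gamma>0$.

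**Notation.** In the a priori estimates we drop the index $n$. The symbols $\int$, $\int_\partial$ and $\iint$ denote integrals over $\Omega_n$, $\partial\Omega_n$ and $\Omega_n\times(0,T)$. Constants never depend on $n$. We write $m_i,b_i,a_i,A_i,E_i$ for the values at $(p_i,u_i)$, and put

$$
\mathbf A=(A_1,\dots,A_N),\quad\mathcal E=\sum_iE_i,\quad\langle u\rangle=(1+u^2)^{1/2},\quad W=(1+|\nabla u|^2)^{1/2},\quad\eta=\frac1{2N}\le\frac14 .
$$

Then $A_i^2=b_iE_i$, and

$$
\nabla A_i=a_i\nabla u_i+R_i,\qquad|R_i|^2\le L^2b_iE_i\log^2m_i,\qquad\mathcal E\ge c|\nabla u|^\alpha-1, \tag{2.6}
$$

where $R_i=A_i\log m_i\,\nabla p_i$.

## 3. The boundary term

Given $K\ge1$, define

$$
h(s)=(K+s^2)^{\frac{q-2}2}s,\qquad\mathcal B=\int_\partial(K+|\nabla u|^2)^{\frac{q-2}2}\sum_i\nu_i\,\nabla u\cdot\nabla A_i .
$$

On the boundary, $\nabla u=g\nu$ with $g=\partial_\nu u$.

**Lemma 6.** *We have $\mathcal B=-\sum_i\int_\partial\int_0^{|g|}I_i(s)\,ds$, where*

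$$
I_i(s)=H\nu_i^2\,h(s)\,a+sh'(s)\big(\kappa_i\,a+\nu_i(\bar D_ip_i)\,b\log m\big),
$$

*and $a,b,m$ are evaluated at $(p_i,s\nu_i)$.*

*Proof.* On the boundary, $\operatorname{div}\mathbf A=u_t-f=0$. Hence $\sum_i\nu_i\partial_\nu A_i=-\sum_i\bar D_iA_i$, and so

$$
\mathcal B=-\sum_i\int_\partial h(g)\,\bar D_iA_i .
$$

Define on the boundary

$$
\Pi_i=h(g)A_i-\int_0^gh'(s)A(p_i,s\nu_i)\,ds=\nu_i\int_0^gh(s)\,a(p_i,s\nu_i)\,ds .
$$

Differentiate the first expression tangentially. The terms containing $\bar D_ig$ cancel, which leaves

$$
h(g)\bar D_iA_i=\bar D_i\Pi_i+\int_0^gsh'(s)\big(\kappa_ia+\nu_i(\bar D_ip_i)\,b\log m\big)\,ds .
$$

The divergence theorem on a closed hypersurface gives $\int_\partial\bar D_i\Pi_i=\int_\partial H\nu_i\Pi_i$. This proves the formula with upper limit $g$. Since $I_i$ is odd in $s$, we may replace $g$ by $|g|$. ∎

**Lemma 7.** *In cases (a)–(d),*

$$
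\mathcal B\le\sum_i\int|u_i|^{q-2}\Big(\frac\lambda8\,b_i|\nabla u_i|^2+E_i|u_i|^\eta\Big)+C_K . \tag{3.1}
$$

*In case (e), with $K=1$, we have for every $\delta>0$*

$$
\mathcal B\le\delta\int_\partial h(|g|)\,\mathcal E+C_\delta . \tag{3.2}
$$

*Proof.* Put $\gamma=q-2+\eta/4$. We first show that, in cases (a)–(d),

$$
\mathcal B\le C_K\sum_i\int_\partial(1+E_i|u_i|^\gamma). \tag{3.3}
$$

Note that $0\le h\le sh'\le qh$ for $s\ge0$. In case (d), $I_i\ge0$. In case (c), $I_i\ge-Ch(s)$ and $E_i=u_i^2$ on the boundary. So (3.3) holds in these two cases.

In cases (a) and (b), (2.2) gives $H\ge-C$. If $\nu_i=0$, then $I_i\ge0$. Otherwise put $\sigma=s|\nu_i|$ and $\ell=1+|\log\sigma|$. By (2.2) and (2.3),

$$
I_i(s)\ge sh'(s)\,b\,\big(c|\nu_i|^{4/5}-C|\nu_i|\ell\big).
$$

Thus $I_i(s)<0$ forces $|\nu_i|^{-1}\le C\ell^5$, that is, $s\le C\sigma\ell^5$. Since $|\nu_i|\,ds=d\sigma$ and $|g\nu_i|=|u_i|$, we obtain

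$$
-\int_0^{|g|}I_i\,ds\le C_K\int_0^{|u_i|}(1+\sigma\ell^5)^{q-2}\,\ell^6A(p_i,\sigma)\,d\sigma .
$$

The last integrand is bounded for $\sigma\le1$, and is at most $C\sigma^\gamma A(p_i,\sigma)$ for $\sigma\ge1$. This proves (3.3).

Now apply (2.1) to $w=1+E_i|u_i|^\gamma$, for which

$$
|\nabla w|\le C|u_i|^\gamma\big(|A_i||\nabla u_i|+E_i|\log m_i|\big).
$$

By Young's inequality,

$$
\mathcal B\le\frac\lambda8\sum_i\int|u_i|^{q-2}b_i|\nabla u_i|^2+C_K\sum_i\int\big(1+E_i|u_i|^{q-2+\eta/2}\big).
$$

This implies (3.1), because $C_K|u_i|^{\eta/2}\le|u_i|^\eta$ when $|u_i|$ is large.

In case (e), $H\ge0$ and $\kappa_i\ge0$. By (2.4), for $0\le s\le|g|$,

$$
-I_i(s)\le Lh'(s)\,|A\log m|(p_i,s\nu_i)\le h'(s)\Big(\frac\delta2E_i+C_\delta\Big).
$$

Hence $\mathcal B\le\int_\partial h(|g|)(\frac\delta2\mathcal E+NC_\delta)$. By (2.6), $NC_\delta\le\frac\delta2\mathcal E$ when $|g|$ is large, and (3.2) follows. ∎

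## 4. The main estimate

We prove that, in all five cases,

$$
\sup_t\int W^q+\sum_i\iint W^{q-2}\big(b_i|\nabla u_i|^2+E_i|u_i|^\eta\big)\le C . \tag{4.1}
$$

### 4.1. Cases (a)–(d)

Put $\bar q=q(1+\eta)$. Since $\bar q\le qN/(N-1)$, Sobolev's inequality gives $\|v\|_{\bar q}\le C\|\nabla v\|_q$ for $v\in W^{1,q}_0(\Omega_n)$. Testing (2.5) with $u\langle u\rangle^{\bar q-2}$ yields

$$
\frac1{\bar q}\frac d{dt}\int\langle u\rangle^{\bar q}+\int\langle u\rangle^{\bar q-2}\mathcal E\le\|f\|_{\bar q}\,\|\langle u\rangle\|_{\bar q}^{\bar q-1}.
$$

Therefore

$$
\sup_t\int\langle u\rangle^{\bar q}+\iint\langle u\rangle^{\bar q-2}\mathcal E\le C . \tag{4.2}
$$

For a constant $K\ge1$ to be chosen, set

$$
\rho=(1+u^2)^\eta,\qquad\phi=K(1+u^2)^{1+\eta},\qquad Y=|\nabla u|^2+\phi,\qquad\omega=Y^{\frac{q-2}2}.
$$

With primes denoting derivatives in $u$,

$$
u\phi'\ge0,\qquad\phi''\ge2K\rho,\qquad\phi'^2\le7K\rho\phi,\qquad|u\rho'|\le\rho . \tag{4.3}
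$$

Define

$$
G=\sum_i\int\omega\,b_i|\nabla u_i|^2,\qquad J=\sum_i\int\omega E_i|u_i|^\eta,\qquad P=\int\omega\rho\,\mathcal E .
$$

**Lemma 8.** *For every $\delta>0$ we have $J\le\delta G+C_\delta P$, with $C_\delta$ independent of $K$.*

*Proof.* Fix $i$ and let $\chi=(|u_i|^\eta-\rho)_+$. This function is Lipschitz because $\rho\ge1$. We have $E_i|u_i|^\eta\le E_i\chi+\rho E_i$. Since $u=0$ on the boundary,

$$
\int\omega E_i\chi=-\int_{\{\chi>0\}}u\,D_i(\omega A_i\chi).
$$

On $\{\chi>0\}$ we have $|u_i|>1+u^2$, and hence $|u||u_i|^\eta\le|u_i|^{3/4}$.

Using $u\phi'\ge0$ and $|A_i||\nabla u|\le b_iY$, we find on this set

$$
-uA_i\chi\,D_i\omega=-(q-2)\frac{\omega\chi}Y\Big(uA_i\,\nabla u\cdot\nabla u_i+\frac12u\phi'E_i\Big)\le q\,\omega\,|u||u_i|^\eta\,b_i|\nabla u_i| .
$$

By (2.3) and (4.3), on the same set,

$$
|u\,D_i(A_i\chi)|\le C|u||u_i|^\eta\big(b_i|\nabla u_i|+|A_i|\log|u_i|\big)+\rho E_i .
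$$

Since $|u_i|\ge1$ and $|u_i|^{3/4}\log|u_i|\le4|u_i|$ there, it follows that

$$
\int\omega E_i\chi\le C\int\omega\big(|A_i||\nabla u_i|+\rho E_i\big).
$$

Finally, $C|A_i||\nabla u_i|\le\delta b_i|\nabla u_i|^2+C_\delta E_i$. Summing over $i$ proves the lemma. ∎

Let $y(t)=\int Y^{q/2}$, so that

$$
\frac{y'}q=\int\omega\Big(\nabla u\cdot\nabla u_t+\frac12\phi'u_t\Big).
$$

Insert the equation and integrate by parts. On the boundary, $\phi=K$ and $\phi'=0$. Thus

$$
\frac{y'}q+\sum_i\int T_i=\mathcal B+\int\omega\Big(\nabla u\cdot\nabla f+\frac12\phi'f\Big), \tag{4.4}
$$

where $T_i=D_i(\omega\nabla u)\cdot\nabla A_i+\frac12D_i(\omega\phi')A_i$.

Put

$$
S_i=\frac12D_iY=\nabla u\cdot\nabla u_i+\frac12\phi'u_i,\qquad Z_i=\frac12(b_i-a_i)\phi'u_i+R_i\cdot\nabla u .
$$

Then $D_i\omega=(q-2)\omega S_i/Y$ and $\nabla u\cdot\nabla A_i+\frac12\phi'A_i=a_iS_i+Z_i$. Consequently

$$
T_i=\omega\Big(a_i|\nabla u_i|^2+R_i\cdot\nabla u_i+\frac12\phi''E_i\Big)+(q-2)\frac\omega YS_i(a_iS_i+Z_i).
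$$

By (2.3) and (2.6),

$$
S_i(a_iS_i+Z_i)\ge-\frac{Z_i^2}{4a_i}\ge-C\big(\phi'^2E_i+YE_i\log^2m_i\big).
$$

Young's inequality, (2.4) and (4.3) now give a constant $C_1$, independent of $K$, such that

$$
T_i\ge\omega\Big[\frac\lambda2b_i|\nabla u_i|^2+K\rho E_i\Big(1-C_1\frac\phi Y\Big)-C_1E_i|u_i|^\eta-C_1\Big].
$$

Where $Y\ge2C_1\phi$, the factor $1-C_1\phi/Y$ is at least $1/2$. Elsewhere it is at least $-C_1$, and

$$
\omega\rho\le C\phi^{\frac{q-2}2}\rho=C_K\langle u\rangle^{\bar q-2}.
$$

Therefore

$$
\sum_i\int T_i\ge\frac\lambda2G+\frac K2P-C_1J-Cy-C_K\int\langle u\rangle^{\bar q-2}\mathcal E . \tag{4.5}
$$

Next, $|\phi'|\le C_K\langle u\rangle^\eta Y^{1/2}$. By Hölder's inequality and (4.2), the last integral in (4.4) is at most

$$
C_K\,y^{1-1/q}\big(\|\nabla f\|_q+\|\langle u\rangle\|_{\bar q}^\eta\|f\|_{\bar q}\big)\le C_K\|\nabla f\|_q\,(1+y).
$$

Since $|u_i|^{q-2}\le\omega$, (3.1) gives $\mathcal B\le\frac\lambda8G+J+C_K$. Lemma 8 gives

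$$
(C_1+2)J\le\frac\lambda8G+C_2P,
$$

with $C_2$ independent of $K$. Choose $K=1+2C_2$. Then (4.4) and (4.5) yield

$$
\frac{y'}q+\frac\lambda4G+J\le C(1+\|\nabla f\|_q)(1+y)+C\int\langle u\rangle^{\bar q-2}\mathcal E .
$$

Moreover, $y(0)\le C\int(|\nabla u_0|^q+\langle u_0\rangle^{\bar q})\le C$. Since $Y\ge W^2$, Gronwall's lemma and (4.2) prove (4.1).

### 4.2. Case (e)

By the maximum principle, $|u|\le M$, where $M>0$ is a fixed bound for $\|u_0\|_\infty+\int_0^T\|f\|_\infty\,dt$.

We claim that, for every Lipschitz function $\varphi\ge0$,

$$
\int\varphi\,\operatorname{sgn}(u)\operatorname{div}\mathbf A\le-\int\operatorname{sgn}(u)\,\mathbf A\cdot\nabla\varphi-\int_{\partial\Omega_n\cap\{g\ne0\}}\frac{\varphi\,\mathcal E}{|g|}. \tag{4.6}
$$

To see this, let $\vartheta_\tau=\max\{-1,\min\{1,u/\tau\}\}$, which vanishes on the boundary. Then

$$
\int\varphi\,\vartheta_\tau\operatorname{div}\mathbf A=-\int\vartheta_\tau\,\mathbf A\cdot\nabla\varphi-\frac1\tau\int_{\{|u|<\tau\}}\varphi\,\mathcal E .
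$$

In a collar of the boundary write $x=z-\tau r\nu(z)$, with $z\in\partial\Omega_n$ and $r>0$. Then $dx=\tau(1+O(\tau r))\,dr\,dS(z)$, and $u(x)/\tau\to-rg(z)$ as $\tau\to0$. Fatou's lemma on the region $0<r<1/|g(z)|$ gives (4.6).

Now set

$$
\psi(r)=1+\theta(r+r^2),\qquad\omega=W^{q-2},\qquad y(t)=\frac1q\int\psi(|u|)\,W^q,
$$

where $\theta>0$ is small enough that $\psi\le2$ on $[0,M]$. For a.e. $t$,

$$
y'=\frac1q\int\psi'W^q\operatorname{sgn}(u)\,u_t+\int\psi\,\omega\,\nabla u\cdot\nabla u_t .
$$

Insert the equation. In the first integral use (4.6) with $\varphi=\psi'(|u|)W^q/q$. In the second, integrate by parts.

We have $\psi''=2\theta$, $\psi'(0)=\theta$ and $\psi(0)=1$. Also $\mathcal E=0$ a.e. on $\{u=0\}$. Taking $K=1$ in the definitions of $h$ and $\mathcal B$, we have $W^q/|g|\ge h(|g|)$ on the boundary. We obtain

$$
\begin{aligned}
y'&+\frac{2\theta}q\int W^q\mathcal E+\frac\theta q\int_\partial h(|g|)\,\mathcal E+\sum_i\int\psi\,D_i(\omega\nabla u)\cdot\nabla A_i\\
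&\le\mathcal B+\sum_i\int\psi'\omega W\big(|A_i||\nabla u_i|+|u_i||\nabla A_i|\big)+C\int\big(W^q|f|+W^{q-1}|\nabla f|\big).
\end{aligned} \tag{4.7}
$$

Here $D_i(\omega\nabla u)=\omega\big(I+(q-2)W^{-2}\nabla u\otimes\nabla u\big)\nabla u_i$. By (2.6) and Young's inequality, there is $C_3$ independent of $\theta$ such that

$$
\psi\,D_i(\omega\nabla u)\cdot\nabla A_i\ge\frac\lambda2\omega b_i|\nabla u_i|^2-C_3\,\omega E_i\log^2m_i
$$

and

$$
\psi'\omega W\big(|A_i||\nabla u_i|+|u_i||\nabla A_i|\big)\le\frac\lambda4\omega b_i|\nabla u_i|^2+\omega E_i\log^2m_i+C_3\psi'^2W^qE_i .
$$

Since $\psi'\le\theta(1+2M)$, we can fix $\theta$ so that $C_3\psi'^2\le\theta/q$.

By (3.2), the boundary integral on the left of (4.7) absorbs $\mathcal B$ up to a constant. By (2.4) and the lower bound for $\mathcal E$ in (2.6),

$$
(C_3+1)\,\omega\sum_iE_i\log^2m_i\le\frac\theta{2q}W^q\mathcal E+C .
$$

Therefore

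$$
y'+\frac\lambda4\sum_i\int\omega b_i|\nabla u_i|^2+\frac\theta{2q}\int W^q\mathcal E\le C\big(1+\|f\|_\infty+\|\nabla f\|_q\big)(1+y).
$$

Gronwall's lemma proves (4.1), together with

$$
\iint W^q\mathcal E\le C . \tag{4.8}
$$

## 5. Proof of Theorem 1

By (2.4) and (4.1),

$$
\sum_i\iint\Theta_i\le C,\qquad\text{where }\ \Theta_i=W^{q-2}\big(b_i|\nabla u_i|^2+E_i+E_i\log^2m_i\big). \tag{5.1}
$$

**Time derivatives.** Let $\Phi(p,s)=\int_0^sA(p,\sigma)\,d\sigma$. By (2.3), we have $E/(1+\beta)\le\Phi\le E$ and $|\partial_p\Phi|\le C(1+E|s|^\eta)$. Testing (2.5) with $u_t$ gives

$$
\int u_t^2+\frac d{dt}\sum_i\int\Phi(p_i,u_i)=\int fu_t+\sum_i\int\partial_p\Phi(p_i,u_i)\,\partial_tp_i .
$$

Hence, by (4.1),

$$
\iint u_t^2+\sup_t\int\mathcal E\le C . \tag{5.2}
$$

For assertion 5, differentiate (2.5) in $t$ and test with $tu_t$:

$$
\frac12\frac d{dt}\big(t\|u_t\|_2^2\big)+\frac{\lambda t}2\sum_i\int b_iu_{it}^2\le\frac12\|u_t\|_2^2+C\sum_i\int E_i\log^2m_i+t\|f_t\|_2\|u_t\|_2 .
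$$

We have $|\partial_t(b_i^{1/2}u_i)|^2\le C(b_iu_{it}^2+E_i\log^2m_i)$. Under the hypothesis of assertion 5, Gronwall's lemma, (5.1) and (5.2) therefore give

$$
\iint t\,|\partial_t(b_i^{1/2}u_i)|^2\le C . \tag{5.3}
$$

**Second derivatives and higher integrability.** For $r\ge2$, put $V_{i,r}=b_i^{1/2}|u_i|^{(r-2)/2}u_i$. Then

$$
V_{i,r}^2+|\nabla V_{i,r}|^2\le C_r|u_i|^{r-2}\big(b_i|\nabla u_i|^2+E_i+E_i\log^2m_i\big). \tag{5.4}
$$

By (5.1), $V_{i,r}$ is bounded in $L^2(0,T;W^{1,2}(\Omega))$ for $2\le r\le q$.

We claim that, at each time,

$$
\int_\Omega E_i|u_i|^{q-2+2q/N}\le C\,\|u_i\|_q^{2q/N}\int\Theta_i . \tag{5.5}
$$

For $N\ge3$, the left side is at most $\|V_{i,q}\|_{L^{2N/(N-2)}(\Omega)}^2\|u_i\|_q^{2q/N}$, and Sobolev's inequality gives the claim. For $N=2$, the left side equals $\|V_{i,2q}\|_{L^2(\Omega)}^2$. By (5.4),

$$
|V_{i,2q}|+|\nabla V_{i,2q}|\le C|u_i|^{q/2}\Theta_i^{1/2}.
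$$

The claim then follows from $W^{1,1}(\Omega)\subset L^2(\Omega)$ and the Cauchy–Schwarz inequality.

By (4.1) and (5.1), the right side of (5.5) has bounded integral in time.

**Passage to the limit.** Restore the index $n$ and extend $u^n$ by zero. By (4.1), (5.2), Rellich's theorem and the Arzelà–Ascoli theorem, a subsequence converges in $C([0,T];L^2(\mathbb R^N))$ to a function $u$. The limit satisfies $u(\cdot,0)=u_0$ and $u_t\in L^2$. It vanishes a.e. outside $\Omega$. Since $\Omega$ is Lipschitz, $u\in L^\infty(0,T;W^{1,q}_0(\Omega))$.

To prove convergence of the gradients, let $\vartheta(s)=(|s|-\delta)_+\operatorname{sgn}s$, with $\delta>0$. For $|s|\ge\delta$ we have $1/b\le C_\delta(1+|s|)$. Thus

$$
\int_Q|\nabla\vartheta(u_i^n)|\le\int_Qb_i|\nabla u_i^n|^2+C_\delta\int_Q(1+|u_i^n|)\le C_\delta .
$$

Let $\Omega'\Subset\Omega$. Since $|s-\vartheta(s)|\le\delta$, spatial mollification satisfies, for small $\tau$,

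$$
\|u_i^n-\zeta_\tau*u_i^n\|_{L^1(\Omega'\times(0,T))}\le C\delta+C_\delta\tau .
$$

For fixed $\tau$, the functions $\zeta_\tau*u_i^n=D_i\zeta_\tau*u^n$ converge. Hence $(u_i^n)$ is a Cauchy sequence in $L^1(\Omega'\times(0,T))$. Along a further subsequence, $\nabla u^n\to\nabla u$ a.e. in $Q$.

The fluxes therefore converge a.e. to $|u_i|^{p_i-2}u_i$. By (2.3), $|A|^{\beta/(\beta-1)}\le1+E$, so they are equi-integrable and converge in $L^1(Q)$.

Fatou's lemma, applied to (5.2), (5.5) and (4.8), gives assertions 1, 3 and 4. In particular, $u$ is a solution. Weak compactness in (5.4) and (5.3), with the limits identified by a.e. convergence, gives assertions 2 and 5. Uniqueness is Lemma 4. ∎

## 6. Proof of Theorem 2

Case (e) applies for every finite $q$. It suffices to bound $\nabla u$ uniformly for the solutions of (2.5). Let $|u|\le M$, and put

$$
F(t)=\int_0^t\|\nabla f(\cdot,s)\|_\infty\,ds .
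$$

**Step 1: the gradient on the boundary.** Fix $z\in\partial\Omega_n$ and put $d(x)=(z-x)\cdot\nu(z)$. By convexity, $d\ge\operatorname{dist}(\cdot,\partial\Omega_n)$ in $\Omega_n$. Hence $|u_0|\le\|\nabla u_0\|_\infty\,d$ and $|f|\le F'd$.

For $\Gamma_0\ge\|\nabla u_0\|_\infty$, set

$$
\Gamma(t)=e^M(\Gamma_0+F(t)),\qquad B=\log(1+\Gamma(t)\,d).
$$

On $\{B<M\}$ we have

$$
|\nabla B|\ge\Gamma_0,\qquad B\ge\Gamma_0d,\qquad B_t\ge F'd\ge|f| .
$$

Also $D_i^2B=-(D_iB)^2$. By (2.3) and (2.4),

$$
\sum_iD_iA(p_i,D_iB)\le-\frac\lambda2\sum_iE(p_i,D_iB)+C .
$$

The right side is nonpositive on $\{B<M\}$ if $\Gamma_0$ is large, independently of $n$ and $z$.

Thus $B$ is a supersolution on $\{B<M\}$, a set that contains $\{u>B\}$. Moreover, $u\le B$ on the parabolic boundary. Testing with $(u-B)_+$ gives $u\le B$. Since $A$ is odd in $s$, the same argument gives $-u\le B$. As $B(z,t)=0$, we conclude that

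$$
|\nabla u|\le\Gamma(T)\qquad\text{on the parabolic boundary.} \tag{6.1}
$$

**Step 2: an estimate on level sets.** Let $U=\max_j|u_j|$ and

$$
\Sigma_k=\{(x,t):U>k+2F(t)\}.
$$

Take $\Lambda\ge1+F(T)+\Gamma(T)$ and $\Lambda\le k<l\le2\Lambda$. Put $\sigma=(l-k)/(10\sqrt N\Lambda)\le1$. For each $j$ and each sign, define

$$
v=\Big(\pm u_j+\sigma W-\frac{k+l}2-2F(t)\Big)_+ .
$$

Outside $\Sigma_k$ we have $U\le4\Lambda$, so $W\le5\sqrt N\Lambda$ and $\sigma W\le(l-k)/2$. Thus $v=0$ outside $\Sigma_k$. By (6.1), $v$ vanishes on the parabolic boundary.

Let $\mathbf n=\pm\mathbf e_j+\sigma\nabla u/W$. Since $|\mathbf n|\le2$, we have $\mathbf n\cdot\nabla f\le2F'$. Therefore

$$
\frac12\frac d{dt}\int v^2=\int v\,(\mathbf n\cdot\nabla u_t-2F')\le-\sum_i\int D_i(v\mathbf n)\cdot\nabla A_i .
$$

Here $D_i(v\mathbf n)=\mathcal H\nabla u_i$ a.e., where

$$
\mathcal H=\mathbf 1_{\{v>0\}}\,\mathbf n\otimes\mathbf n+\frac{\sigma v}W\Big(I-\frac{\nabla u\otimes\nabla u}{W^2}\Big).
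$$

Because $v\le2W$, this symmetric matrix satisfies

$$
\sigma vW^{-3}I\le\mathcal H\le6\cdot\mathbf 1_{\Sigma_k}I .
$$

The Cauchy–Schwarz inequality for $\mathcal H$, together with (2.6), gives

$$
\mathcal H\nabla u_i\cdot(a_i\nabla u_i+R_i)\ge\frac\lambda2\,\sigma vW^{-3}b_i|\nabla u_i|^2-C\,\mathbf 1_{\Sigma_k}W^{\beta+2}.
$$

With $\mathcal I=\iint_{\Sigma_k}W^{\beta+2}$, we obtain

$$
\sup_t\int v^2+\sigma\iint vW^{-3}\sum_ib_i|\nabla u_i|^2\le C\,\mathcal I . \tag{6.2}
$$

Here and below, $C$ is independent of $\Lambda$, $k$ and $l$.

Let $w=(U-l-2F(t))_+$. Almost everywhere on the part of $\Sigma_l$ where $U=\pm u_j$, the corresponding function $v$ satisfies

$$
v\ge w+\frac{l-k}2,\qquad|\nabla w|=|\nabla u_j|,\qquad b_j\ge U^{\alpha-2}\ge W^{-1}.
$$

Summing (6.2) over $j$ and both signs gives

$$
\sup_t\int w^2+\frac{(l-k)^2}\Lambda\iint W^{-4}|\nabla w|^2\le C\,\mathcal I . \tag{6.3}
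$$

**Step 3: iteration.** Since $\beta+2\ge4$, (6.3) and the Cauchy–Schwarz inequality give

$$
\iint|\nabla w|\le\frac{C\sqrt\Lambda}{l-k}\,\mathcal I .
$$

Estimate (4.1) with $q=(\beta+2)(2N+2)$ and Hölder's inequality give

$$
\mathcal I\le C|\Sigma_k|^{\frac{2N+1}{2N+2}} .
$$

The function $w$ vanishes on the lateral boundary. By Hölder's inequality and the embedding $W_0^{1,1}\subset L^{N/(N-1)}$,

$$
\iint w^{1+2/N}\le C\Big(\sup_t\int w^2\Big)^{1/N}\iint|\nabla w|\le\frac{C\sqrt\Lambda}{l-k}\,|\Sigma_k|^{1+\frac1{2N}} .
$$

For $j\ge0$ put $k_j=\Lambda(2-2^{-j})$, and take $k=k_j$ and $l=(k_j+k_{j+1})/2$. On $\Sigma_{k_{j+1}}$ we have $w\ge l-k=\Lambda2^{-j-2}$. Hence

$$
|\Sigma_{k_{j+1}}|\le C\Lambda^{-3/2}\,8^j\,|\Sigma_{k_j}|^{1+\frac1{2N}} .
$$

Let $Z$ be a bound for $|\Omega_n|T$. Choose $\Lambda$ so large that $C\Lambda^{-3/2}Z^{1/(2N)}\le8^{-2N}$. Induction gives $|\Sigma_{k_j}|\le8^{-2Nj}Z$ for all $j$. Thus $|\Sigma_{2\Lambda}|=0$, and

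$$
U\le2\Lambda+2F(T).
$$

This bound is uniform in $n$ and passes to the limit. ∎

## 7. Proof of Proposition 3

(1) Suppose that $\nabla u\in L^r(Q)$ for every $u_0\in W_0^{1,q}(\Omega)$. The problem is linear, so the closed graph theorem gives

$$
\|\nabla u\|_{L^r(Q)}\le C\|\nabla u_0\|_q .
$$

Assume $0\in\Omega$. Take $u_0(x)=R^{-1}\varphi(Rx)$, with $0\ne\varphi\in C_0^\infty(B_1)$ and $R$ large. The Dirichlet heat semigroup contracts the norm $\|\nabla\cdot\|_2$. Therefore

$$
\|\nabla u(t)-\nabla u_0\|_2\le t\|\nabla\Delta u_0\|_2=CtR^2\|\nabla u_0\|_2 .
$$

For $t\le cR^{-2}$, the mean of $|\nabla u(t)|^2$ over $B_{1/R}$ is thus bounded below by a positive constant. It follows that

$$
cR^{-(N+2)/r}\le\|\nabla u\|_{L^r(Q)}\le CR^{-N/q}.
$$

Letting $R\to\infty$ forces $r\le q+2q/N$.

(2) Let $(\lambda_k,\varphi_k)$ be the orthonormal Dirichlet eigenpairs. Choose $u_0=\sum_kc_k\varphi_k$ with $\sum_k\lambda_kc_k^2<\infty$ and $\sum_k\lambda_k^2c_k^2=\infty$. Then

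$$
\int_Q|\nabla u_t|^2=\frac12\sum_k\lambda_k^2c_k^2\big(1-e^{-2\lambda_kT}\big)=\infty .
$$

∎

## References

1. R. Arora, S. Shmarev, *Existence and global second-order regularity for anisotropic parabolic equations with variable growth*, J. Differential Equations 349 (2023); arXiv:2208.07723.
2. R. Arora, S. Shmarev, *Global gradient estimates for solutions of parabolic equations with nonstandard growth*, J. Math. Anal. Appl. 549 (2025), 129582.
3. P. Bousquet, L. Brasco, *Lipschitz regularity for orthotropic functionals with nonstandard growth conditions*, Rev. Mat. Iberoam. 36 (2020); arXiv:1810.03837.
4. P. Bousquet, L. Brasco, C. Leone, *Singular orthotropic functionals with nonstandard growth conditions*, Rev. Mat. Iberoam. 40 (2024).
5. P. Bousquet, L. Brasco, C. Leone, A. Verde, *Gradient estimates for an orthotropic nonlinear diffusion equation*, Adv. Calc. Var. 16 (2023).
6. L. Brasco, C. Leone, G. Pisante, A. Verde, *Sobolev and Lipschitz regularity for local minimizers of widely degenerate anisotropic functionals*, Nonlinear Anal. 153 (2017), 169–199.
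7. H. Brezis, A. C. Ponce, *Kato's inequality up to the boundary*, Commun. Contemp. Math. 10 (2008).
8. A. Clop, A. Passarelli di Napoli, S. Russo, *Regularity for minimizers of non autonomous singular functionals with anisotropic growth*, arXiv:2606.24293.
9. L. Diening, P. Harjulehto, P. Hästö, M. Růžička, *Lebesgue and Sobolev Spaces with Variable Exponents*, Lecture Notes in Math. 2017, Springer, 2011.
10. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
11. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
12. G. M. Lieberman, *Gradient estimates for anisotropic elliptic equations*, Adv. Differential Equations 10 (2005).
13. Al. S. Tersenov, Ar. S. Tersenov, *Existence of Lipschitz continuous solutions to the Cauchy–Dirichlet problem for anisotropic parabolic equations*, J. Funct. Anal. 272 (2017), 3965–3986.
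14. Al. S. Tersenov, Ar. S. Tersenov, *On quasilinear anisotropic parabolic equations with time-dependent exponents*, Siberian Math. J. 61 (2020), 159–177.
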